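\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\EG}{\mathbb E_{\mathcal G}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\tO}{\tilde O}
\newcommand{\limd}{\xrightarrow{\ \mathrm d\ }}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator*{\argmin}{arg\,min}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\title[Multinomial logistic regression beyond Gaussian covariates]{Multinomial Logistic Regression in High Dimensions: Asymptotic Normality beyond Gaussian Covariates}
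\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tan and Bellec proved that a studentized null row of the multinomial logistic maximum-likelihood estimate (MLE) is asymptotically normal when dimension and sample size are proportional, the covariates are Gaussian and the MLE is bounded. They asked whether Gaussianity can be removed and when boundedness holds. We first prove their conclusion for arbitrary labels and nuisance covariates, provided the tested covariate has an independent residual with finite variance. For covariates $\Sigma^{1/2}z$ with independent sub-Gaussian components, arbitrary $\Sigma$ and a delocalized signal, we prove asymptotic normality up to an explicit shift caused by third moments. The shift vanishes for symmetric components and in binary logistic regression. With three or more classes it can bring the type I error arbitrarily close to one, so universality is false in general. Finally, boundedness holds for these designs exactly when the Gaussian MLE exists in a slightly larger dimension.
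\end{abstract}
\maketitle

\section{Introduction}

Testing the coefficients of a multinomial logistic fit is a routine step in the analysis of data with several classes. When the number $p$ of covariates is a fixed fraction of the sample size $n$, tests based on the Fisher information are invalid. The known corrections were proved for Gaussian covariates, whereas real covariates are often discrete or skewed. This paper studies when the corrected test remains valid. Throughout there are $K+1$ classes with $K$ fixed, $n\to\infty$, and $p/n\le\delta^{-1}$ for a constant $\delta>1$.

\subsubsection*{The case of two classes}
For Gaussian covariates, Cand\`es and Sur \cite{CS} located the threshold for existence of the MLE. Its coordinates are asymptotically normal below that threshold \cite{SC,ZSC}, with a variance that can be estimated from the fit \cite{Bel}. Zhao, Sur and Cand\`es \cite{ZSC} expected the same for light-tailed covariates. Han \cite{Han} proved averaged universality for regularized logistic regression and listed the unregularized MLE as open. Park and Lee \cite{PL} obtained inference for the prediction error of the unregularized fit, allowing non-Gaussian designs in which all but a fixed number of covariates are null.

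\subsubsection*{Three or more classes}
Tan and Bellec \cite{TB} obtained the null distribution of a row of the MLE for Gaussian covariates; their theorem is recalled below. Asgari, Montanari and Saeed \cite{AMS} described the limiting empirical distribution of the multinomial MLE through a finite system of equations, also for Gaussian covariates.

\subsubsection*{Non-Gaussian covariates}
Universality of the training and test errors is proved in \cite{MS}, and designs for which the Gaussian prediction of the performance fails are studied in \cite{ML,YLTL}. Central limit theorems are available for regression M-estimators \cite{EK,LBE} and for regularized M-estimators \cite{Lou}. To our knowledge, no earlier result gives the null distribution of a row of the unregularized multinomial MLE for non-Gaussian covariates with $p$ proportional to $n$.

\subsubsection*{Notation}
We write $[n]=\{1,\dots,n\}$, $|\cdot|$ for the Euclidean or Frobenius norm, and $\|\cdot\|$ for the operator norm. The matrix $X_{-j}$ is $X$ without its $j$-th column. A matrix in $\R^{p\times K}$ is identified with the vector of its stacked rows, so that $zg^T$ becomes $z\otimes g$. The upper $\alpha$-quantile of $\chi^2_K$ is $\chi_K^2(\alpha)$. Positive constants $c,C$ do not depend on $n$ and may change from line to line.

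\subsection{Multinomial logistic regression}
We observe $X\in\R^{n\times p}$ with rows $x_i$, and labels $Y=(y_i)\in[K+1]^n$. Fix $Q\in\R^{(K+1)\times K}$ whose columns form an orthonormal basis of the vectors with zero sum. For $u\in\R^K$ let
\[
\rho(u)=\log\sum_{y=1}^{K+1}\exp(e_y^TQu),\qquad L_i(u)=\rho(u)-e_{y_i}^TQu .
\]
The multinomial logistic model is $\P(y_i=y\mid x_i)=\exp\{e_y^TQB^{*T}x_i-\rho(B^{*T}x_i)\}$ with $B^*\in\R^{p\times K}$. Whether or not it holds, the MLE is $\hat B=\argmin_B\sum_iL_i(B^Tx_i)$. We say that it \emph{exists} if there is exactly one minimizer. In that case set
\begin{gather*}
u_i=\hat B^Tx_i,\qquad g_i=\nabla L_i(u_i),\qquad H_i=\nabla^2\rho(u_i),\\
V_i=H_i-(x_i^T\otimes H_i)\Bigl[\sum_{l}x_lx_l^T\otimes H_l\Bigr]^{-1}(x_i\otimes H_i),\qquad
\bar S=\frac1n\sum_ig_ig_i^T,\qquad \bar V=\frac1n\sum_iV_i .
\end{gather*}
The matrices with rows $u_i$ and $g_i$ are $U$ and $G$.

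\subsection{Testing the $j$-th covariate}
Let $H_0$ be the hypothesis that $y_i$ is independent of $x_{ij}$ given the other covariates. With $\Omega$ the inverse of the covariance matrix $\Sigma$ of $x_i$, define
\begin{equation}\label{T}
T_j=\sqrt{n/\Omega_{jj}}\;\bar S^{-1/2}\,\bar V\,\hat B^Te_j .
\end{equation}
The main theorem of \cite{TB} concerns i.i.d.\ observations with $x_i\sim N(0,\Sigma)$ and labels from a multi-index model. It states that under $H_0$ and Assumptions \ref{A:bal} and \ref{A:bdd} below,
\begin{equation}\label{goal}
T_j\limd N(0,I_K),\qquad\text{and hence}\qquad |T_j|^2\limd\chi^2_K .
\end{equation}
(The vector in Theorem 2.1 of \cite{TB} is $QT_j$, and their test statistic is $|T_j|^2$.) On the basis of simulations, the authors expected \eqref{goal} to hold for light-tailed covariates. They left this open, together with non-null covariates and the range of Assumption \ref{A:bdd}. Our contributions are the following.
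\begin{itemize}
\item[(i)] We prove \eqref{goal} with no distributional assumption on $(X_{-j},Y)$ when the $j$-th covariate has an independent residual (Theorem \ref{thm:A}).
\item[(ii)] For linear transforms of independent components we find the limit law of $T_j$, for null and for small non-null coefficients (Theorem \ref{thm:B}). This proves the expected universality in many cases (Corollary \ref{cor}) and disproves it in general (Theorem \ref{thm:C}).
\item[(iii)] We reduce Assumption \ref{A:bdd} to existence of the Gaussian MLE (Theorem \ref{thm:D}).
\end{itemize}

\section{Main results: asymptotic normality of $\hat B^Te_j$ for non-Gaussian covariates}

The first two assumptions are those of \cite{TB}.

\begin{assumption}\label{A:bal}
For some $\gamma>0$, with probability tending to one every class is observed at least $\gamma n$ times.
\end{assumption}

\begin{assumption}\label{A:bdd}
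For some constant $\tau$, $\P(\hat B\text{ exists and }|X\hat B|^2\le n\tau)\to1$.
\end{assumption}

\subsection{Arbitrary nuisance covariates}

\begin{assumption}\label{A:res}
We have $Xe_j=X_{-j}\vartheta+\Omega_{jj}^{-1/2}\xi$ for some $\vartheta\in\R^{p-1}$ and some number $\Omega_{jj}>0$. The vector $\xi$ is independent of $(X_{-j},Y)$. Its entries are independent with mean $0$ and variance $1$, and their squares are uniformly integrable over $i$ and $n$.
\end{assumption}

This holds under $H_0$ for i.i.d.\ observations with Gaussian covariates, so the next result contains the theorem of \cite{TB}. It also allows $(X_{-j},Y)$ to be deterministic, heavy-tailed or dependent across observations, and $X_{-j}$ to contain an intercept.

\begin{theorem}\label{thm:A}
Under Assumptions \ref{A:bal}, \ref{A:bdd} and \ref{A:res}, the convergence \eqref{goal} holds.
\end{theorem}

The proof is in Section \ref{S:A}. Normality of score statistics under such assumptions is familiar from model-X testing \cite{KR}. The work here is to linearize the MLE with no information on the nuisance design.

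\subsection{Independent components with arbitrary covariance}
If $x_i=\Sigma^{1/2}z_i$ with non-Gaussian $z_i$, as in the simulations of \cite{TB}, the residual of a covariate is uncorrelated with the others but usually not independent of them. This case needs a separate analysis.

\begin{assumption}\label{A:ica}
The observations are i.i.d.\ and the following hold.
\begin{itemize}
\item[(a)] $x_i=\Lambda z_i$ with $\Lambda$ invertible and $\Sigma=\Lambda\Lambda^T$. The entries $z_{ik}$ are independent, with mean $0$, variance $1$, third moment $\mu_k$, and sub-Gaussian norm at most $C$.
\item[(b)] $\P(y_i=y\mid x_i)=\pi_y(B^{*T}x_i)$ for fixed functions $\pi_y>0$ on $\R^K$, and $\log\pi_y$ has bounded derivatives of orders $1$ to $5$.
\item[(c)] The matrix $\Theta^*=\Lambda^TB^*$, with rows $\theta_k^*$, satisfies $|\Theta^*|\le C$ and $\max_k|\theta_k^*|\le n^{-1/4-\eta}$ for some $\eta>0$.
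\end{itemize}
\end{assumption}

Part (b) includes the multinomial logistic model. Assumption \ref{A:ica} implies Assumption \ref{A:bal} and puts no restriction on the spectrum of $\Sigma$. Let $\hat\Theta=\Lambda^T\hat B$ have rows $\hat\theta_k$, and define
\[
v=\Lambda^{-1}e_j/\sqrt{\Omega_{jj}},\qquad b=\hat\Theta^Tv=\hat B^Te_j/\sqrt{\Omega_{jj}},\qquad b^*=\Theta^{*T}v=B^{*T}e_j/\sqrt{\Omega_{jj}} .
\]
Note that $|v|=1$. Let $\cH=\sum_iz_iz_i^T\otimes H_i$ and $M=\cH^{-1}$. For $w,w'\in\R^p$ write $M[w,w']=(w^T\otimes I_K)M(w'\otimes I_K)$. Put $\Gamma_i=M[z_i,z_i]$ and $J_i=I_K-\Gamma_iH_i$, so that $V_i=H_iJ_i$. Let $s_i$ and $h_i$ be $\nabla\pi_{y_i}/\pi_{y_i}$ and $\nabla^2\pi_{y_i}/\pi_{y_i}$ evaluated at $u_i^*=B^{*T}x_i$. Finally set
\begin{gather}
\zeta_{ik}=J_i^T\nabla^3\rho(u_i)[J_i\hat\theta_k,J_i\hat\theta_k]-2V_iM[e_k,e_k]g_i+2(s_i^T\theta_k^*)V_i\hat\theta_k+(\theta_k^{*T}h_i\theta_k^*)g_i,\label{zeta}\\
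\beta=\frac1{2\sqrt n}\sum_{i=1}^n\sum_{k=1}^p\mu_kv_k\zeta_{ik},\qquad \bar C=\frac1n\sum_{i=1}^ng_is_i^T .\label{beta}
\end{gather}

\begin{theorem}\label{thm:B}
Let Assumptions \ref{A:bdd} and \ref{A:ica} hold, and let $j$ satisfy $|b^*|\le n^{-1/4-\eta}$. Then
\[
\tilde T:=T_j+\bar S^{-1/2}\bigl(\sqrt n\,\bar Cb^*+\beta\bigr)\limd N(0,I_K).
\]
\end{theorem}

For a null covariate $b^*=0$, so non-Gaussianity enters only through $\beta$.

\begin{corollary}\label{cor}
In Theorem \ref{thm:B} suppose $B^{*T}e_j=0$. Then \eqref{goal} holds in each of the following cases:
\begin{itemize}
\item[(a)] $\sum_k|\mu_kv_k|\,(n^{-1/2}+\sqrt n\,|\theta_k^*|^2)\to0$;
\item[(b)] $K=1$ and $\pi_1(-u)=\pi_2(u)$, as in binary logistic regression.
\end{itemize}
\end{corollary}

Both results are proved in Section \ref{S:B}. Case (a) covers symmetric components with any $\Sigma$. It also covers skewed components when $\|v\|_1$ is bounded and $\max_k|\theta_k^*|=O(\sqrt{\log n/n})$. This is the situation in the AR(1) simulations of \cite{TB}, where the entries of $\Sigma^{-1/2}$ decay exponentially away from the diagonal. With three or more classes, some condition of this kind is necessary.

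\begin{theorem}\label{thm:C}
Let $K\ge2$. There are $\kappa>0$ and, for $p=\lfloor\kappa n\rfloor$, matrices $\Sigma$ with spectrum in $[4/9,4]$ and $B^*$ with $\max_k|\theta_k^*|=O(n^{-1/2})$, with the following property. For all $\alpha,\varepsilon\in(0,1)$ there is a sub-Gaussian law for the i.i.d.\ entries of $z_i$ such that, in the multinomial logistic model with $x_i=\Sigma^{1/2}z_i$, Assumptions \ref{A:bal}, \ref{A:bdd} and \ref{A:ica} hold, $B^{*T}e_p=0$, and
\[
\liminf_n\P\bigl(|T_p|^2>\chi^2_K(\alpha)\bigr)\ge1-\varepsilon .
\]
\end{theorem}

In this example, constructed in Section \ref{S:C}, the tested covariate is even independent of the label and of all covariates with a nonzero coefficient.

\subsection{The range of the boundedness assumption}

\begin{theorem}\label{thm:D}
\textup{(a)} Let the observations be i.i.d.\ with $x_i\sim N(0,\Sigma)$, $\Sigma$ invertible, and any conditional law for the labels. Assumption \ref{A:bdd} holds if and only if, for some $\varepsilon>0$, the MLE exists with probability bounded away from zero for large $n$ after $\lceil\varepsilon n\rceil$ independent standard normal columns are appended to $X$.

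\textup{(b)} Under Assumption \ref{A:ica}, Assumption \ref{A:bdd} holds if and only if it holds in the model with the same $\Lambda,B^*,\pi$ and $z_i\sim N(0,I_p)$.
\end{theorem}

The proof is in Section \ref{S:D}. Fix $\pi$ and $B^{*T}\Sigma B^*$, and let $\kappa^*$ be the supremum of the ratios $p/n$ at which the Gaussian MLE exists with probability bounded away from zero. Theorem \ref{thm:D} shows that Theorem \ref{thm:B} and Corollary \ref{cor} apply at every ratio below $\kappa^*$.

\textbf{Unknown $\Omega_{jj}$.} The estimate $\hat\Omega_{jj}=(n-p+1)\,e_j^T(X^TX)^{-1}e_j$ of \cite{TB} satisfies $\hat\Omega_{jj}/\Omega_{jj}\to1$ in probability in both of our settings, so it may be used in \eqref{goal}. Under Assumption \ref{A:res} this follows from Lemma \ref{lem:noise}. Under Assumption \ref{A:ica} it is Step 2 of Section \ref{S:B} with every $H_i$ replaced by $I_K$.

\section{Discussion and future work}

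The test of \cite{TB} is insensitive to the nuisance design when the tested covariate has an independent residual. It is sensitive to skewness when that residual is spread over many skewed components. A single component has a negligible effect, but the effects add up in \eqref{beta}.

Several questions remain. We give no explicit formula for $\kappa^*$ and do not treat the critical ratio. We do not prove that the exponent $1/4$ in Assumption \ref{A:ica} is optimal, and that assumption also requires a smooth link and sub-Gaussian tails. Finally, $\bar C$ and part of $\beta$ depend on $\pi$ and $B^*$. Theorem \ref{thm:B} therefore describes the power and the bias of the test, but confidence sets for non-null rows would require estimates of these quantities.

\newpage
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\begin{center}\Large Supplementary Material\end{center}

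\section*{Organization of the proofs}

Section \ref{S:A} proves Theorem \ref{thm:A}. Section \ref{S:pre} develops the estimates for independent components, which Sections \ref{S:B}, \ref{S:C} and \ref{S:D} use for the remaining results. We borrow the leave-one-out technique from \cite{EK,SC}, the cumulant expansion from random matrix theory \cite{KKP}, and Lindeberg's replacement from \cite{Cha,MS}. The idea of integrating by parts in the optimality condition $X^TG=0$ comes from \cite{TB}.

We use that $0\prec\nabla^2\rho\preceq I_K$, that all derivatives of $\rho$ of positive order are bounded, and that $|g_i|^2\le2$. We also use the following standard facts.
\begin{itemize}
\item If $Z\in\R^{n\times p}$, $p\le n$, has independent standardized entries with bounded sub-Gaussian norms, then $\P(\|Z\|>C\sqrt n)\le2e^{-n}$. If $w$ is a vector of such entries and $P$ is a projection of rank $d$, then $\P(|Pw|^2\le d/2)\le2e^{-cd}$ (Hanson--Wright) \cite{Ver}. For i.i.d.\ entries with a fixed law and $p/n\to\kappa$, $\|Z\|/\sqrt n\to1+\sqrt\kappa$ in probability \cite{YBK}.
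\item For every matrix $A$ there is $C_A$ with $\dist(u,\{u':Au'\le0\})\le C_A|(Au)_+|$ for all $u$ \cite{Hof}.
\end{itemize}

\section{Proof of Theorem \ref{thm:A}}\label{S:A}

\subsection{Three lemmas}
Let $X'$ have $n$ rows and $p'$ columns, and let $\cU=\{X'B:B\in\R^{p'\times K}\}$. For a block-diagonal $D\succeq0$ with $n$ blocks of size $K$, define a symmetric matrix $\cV(D)$ by
\[
w^T\cV(D)w=\min_{d\in w+\cU}d^TDd .
\]
Thus $\cV(D)=D^{1/2}(I-\Pi)D^{1/2}$, where $\Pi$ is the projection onto $D^{1/2}\cU$. Let $\bar V(D)$ be the average of the diagonal blocks of $\cV(D)$. For $X'=X$ and blocks $H_i$, this is $\bar V$. Clearly $0\preceq\cV(D)\preceq D$, and $\cV$ is monotone and positively homogeneous in $D$. For any minimizer $d$ we have $\cV(D)w=Dd\perp\cU$.

\begin{lemma}\label{lem:V}
Within the class $0\preceq D\preceq I$, changing $m$ blocks of $D$ or adding $m$ columns to $X'$ changes $\bar V(D)$ by at most $mK/n$ in operator norm. If $m$ blocks of $D$ are at least $cI_K$, then $\bar V(D)\succeq c(m-p')I_K/n$.
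\end{lemma}

\begin{proof}
Let $D'$ differ from $D$ in $m$ blocks, and choose the minimizer $d$ for $D$ linearly in $w$. On a subspace of codimension at most $mK$, $d$ vanishes on these blocks. There $D'd=Dd\perp\cU$, so $\cV(D')w=\cV(D)w$. Hence $\cV(D')-\cV(D)$ has rank at most $mK$ and norm at most one. Adding columns gives the same bounds, by the formula with $\Pi$. This proves the first claim.

For the second, lower $D$ to $cI_K$ on the $m$ blocks and to $0$ elsewhere. Then $\cV=cP\otimes I_K$ for a projection $P$ of rank at least $m-p'$.
\end{proof}

\begin{lemma}\label{lem:low}
If $|U|^2\le n\tau$ and each class occurs at least $\gamma n$ times, then $\bar V\succeq cI_K$ and $\bar S\succeq cI_K$, with $c$ depending only on $(K,\delta,\gamma,\tau)$.
\end{lemma}

\begin{proof}
All but $\varepsilon n$ indices satisfy $|u_i|^2\le\tau/\varepsilon$. With $\varepsilon=(1-\delta^{-1})/2$, Lemma \ref{lem:V} gives the bound on $\bar V$. For a unit vector $a$, let $y$ maximize $(Qa)_y$. At least $\gamma n/2$ indices have $y_i=y$ and $|u_i|^2\le2\tau/\gamma$. Their predicted probabilities $\hat p_{iy'}$ are bounded below, so $-a^Tg_i=\sum_{y'}\hat p_{iy'}\{(Qa)_y-(Qa)_{y'}\}\ge c$.
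\end{proof}

\begin{lemma}\label{lem:noise}
Let $\xi$ be as in Assumption \ref{A:res}. Uniformly over deterministic $A\in\R^{n\times n}$ with $\|A\|\le C$, and with $d=A\xi/\sqrt n$,
\[
n^{-1}\E|\xi^TA\xi-\tr A|\to0,\qquad \E\sum_id_i^2\min(1,|d_i|)\to0 .
\]
\end{lemma}

\begin{proof}
Truncate and recenter to write $\xi=\xi'+\xi''$, where $\xi'$ has bounded independent centered entries and $\E(\xi_i'')^2\le\varepsilon^2$. For $\xi'$, the quadratic form has variance $O(n)$ and $\E|d_i|^3=O(n^{-3/2})$. The vector $\xi''$ adds $O(\varepsilon)$ to both expressions. For the second one this uses $(a+a')^2\min(1,|a+a'|)\le8|a|^3+8a'^2$.
\end{proof}

\subsection{Proof of the theorem}
Take $X'=X_{-j}$ and $b=\hat B^Te_j/\sqrt{\Omega_{jj}}$. If $\hat B$ exists, the loss is coercive, so the fit without the $j$-th covariate also exists. We mark its quantities with a superscript $0$. They are functions of $(X_{-j},Y)$.

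\emph{Step 1: the two fits are close.} Let $P$ project onto the orthogonal complement of the columns of $X_{-j}$. Then $PU=P\xi b^T$, and $|P\xi|^2=n-p+o_P(n)$ by Lemma \ref{lem:noise}. Hence $b=O_P(1)$. We have $U-U^0\in\xi b^T+\cU$, and the optimality conditions give
\[
\langle G-G^0,U-U^0\rangle=-b^TG^{0T}\xi=O_P(\sqrt n).
\]
Since $\rho$ is convex with a $1$-Lipschitz gradient, the left side is at least $|G-G^0|^2$. The Hessian $H_i$ is a Lipschitz function of the probability vector $Qg_i+e_{y_i}$, so $\sum_i|H_i-H_i^0|^2=O_P(\sqrt n)$ as well.

Fix $\varepsilon>0$. By Assumption \ref{A:bdd} there is $c_\varepsilon\in(0,1)$ such that, with probability tending to one, all but $2\varepsilon n$ indices satisfy
\[
H_i^0\succeq c_\varepsilon I_K\qquad\text{and}\qquad(1-\varepsilon)H_i^0\preceq H_i\preceq(1+\varepsilon)H_i^0 .
\]
As $\varepsilon$ is arbitrary, Lemma \ref{lem:V} gives $\bar V-\bar V^0=o_P(1)$. Also $\bar S-\bar S^0=o_P(1)$. By Lemma \ref{lem:low}, all four matrices are bounded below with probability tending to one.

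\emph{Step 2: expansion of the profile loss.} For $h\in\R^K$ let $w=\xi h^T/\sqrt n$ and
\[
\psi(h)=\inf_{d\in w+\cU}\sum_i\{L_i(u_i^0+d_i)-L_i(u_i^0)\}=\frac{h^TG^{0T}\xi}{\sqrt n}+\inf_{d\in w+\cU}\sum_iR_i(d_i),
\]
where $R_i(d)=\rho(u_i^0+d)-\rho(u_i^0)-\nabla\rho(u_i^0)^Td\ge0$. The function $\psi$ is convex and is minimized at $\sqrt n\,b$. We claim that for fixed $h$ the last infimum equals $\frac12h^T\bar V^0h+o_P(1)$.

Condition on $(X_{-j},Y)$ such that $I=\{i:H_i^0\succeq c_\varepsilon I_K\}$ has at least $(1-2\varepsilon)n$ elements. Let $D^+$ and $D^-$ have blocks $H_i^0$ on $I$. Outside $I$ let their blocks be $I_K$ and $0$ respectively.

For the upper bound take $d=(D^+)^{-1}\cV(D^+)w$. Taylor's formula gives $R_i(d_i)\le\frac12d_i^TD_i^+d_i+C|d_i|^2\min(1,|d_i|)$. Lemma \ref{lem:noise}, applied to each of the $K$ columns of $d$, bounds the infimum by $\frac12w^T\cV(D^+)w+o_P(1)$.

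For the lower bound take $\lambda=\cV(D^-)w$. It is orthogonal to $\cU$, it vanishes outside $I$, and
\[
\langle\lambda,w\rangle=\sum_{i\in I}\lambda_i^T(H_i^0)^{-1}\lambda_i=w^T\cV(D^-)w .
\]
By Lemma \ref{lem:noise}, $\max_i|\lambda_i|$ and $\sum_i|\lambda_i|^3$ are $o_P(1)$. For $i\in I$ and small $\lambda_i$, the concave function $d\mapsto\lambda_i^Td-R_i(d)$ is maximized in the ball $|d|\le4|\lambda_i|/c_\varepsilon$. Its maximum is therefore at most $\frac12\lambda_i^T(H_i^0)^{-1}\lambda_i+C_\varepsilon|\lambda_i|^3$. Since $\langle\lambda,d\rangle=\langle\lambda,w\rangle$ on $w+\cU$, the infimum is at least $\frac12w^T\cV(D^-)w-o_P(1)$.

By Lemmas \ref{lem:noise} and \ref{lem:V}, both $w^T\cV(D^\pm)w$ are within $2K\varepsilon|h|^2+o_P(1)$ of $h^T\bar V^0h$. The claim follows.

\emph{Step 3: conclusion.} We use the convexity argument of \cite{HP}. The approximating quadratic has tight coefficients, so by convexity the approximation of $\psi$ is uniform on compact sets. The quadratic is uniformly strongly convex, so the two minimizers are close:
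\[
\sqrt n\,b=-(\bar V^0)^{-1}G^{0T}\xi/\sqrt n+o_P(1).
\]
Thus $T_j=-(n\bar S^0)^{-1/2}\sum_i\xi_ig_i^0+o_P(1)$. The $g_i^0$ are bounded, and Lindeberg's theorem, applied conditionally on $(X_{-j},Y)$, completes the proof. \qed

\section{Preliminary results for independent components}\label{S:pre}

We work under Assumption \ref{A:ica}, with $Z$ the matrix of rows $z_i$ and $\cL(\Theta)=\sum_iL_i(\Theta^Tz_i)$. The sum without its $i$-th term is $\cL^{[i]}$. The results of this section hold uniformly even if the law of $z_{ik}$ also depends on $i$.

We write $a\lesssim a'$ or $a=\tO(a')$ if $|a|\le C(\log n)^Ca'$. An event is \emph{negligible} if its probability is $O(n^{-D})$ for every $D$. Set
\[
\nu_k=n^{-1/2}+|\theta_k^*|,\qquad \nu=\max_k\nu_k+|b^*|,\qquad \nu_v=\nu+|b| .
\]
We may assume $\eta\le1/4$. Since $\sum_k\nu_k^2\le C$ and $|v|=1$,
\begin{equation}\label{sums}
\sum_k|v_k|\nu_k^2\le C\nu,\qquad\sum_k|v_k|\nu_k^3\le C\nu^2,\qquad\sum_k\nu_k^3\le C\nu,\qquad\nu\le\sqrt n\,\nu^2\le Cn^{-2\eta}.
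\end{equation}

\subsection{Control of the Hessian and delocalization}

\begin{lemma}\label{lem:design}
There is $\alpha_0>0$ such that, outside a negligible event, $\|Z\|\le C\sqrt n$ and $\sum_{i\in I}z_iz_i^T\succeq cnI_p$ whenever $|I|\ge(1-\alpha_0)n$. These bounds imply that, for each $R$, the Hessians of $\cL$ and of all $\cL^{[i]}$ are at least $c_Rn$ on $\{|\Theta|\le R\}$.
\end{lemma}

\begin{proof}
Let $\alpha_0\le d:=(1-\delta^{-1})/2$. Fix $I$, and fix $J\subset[p]$ of size $\min(p,\lceil\alpha_0n\rceil)$. Let $P$ be the projection of $\R^I$ onto the orthogonal complement of the columns of $Z_{I,J^c}$. It has rank at least $dn$ and is independent of $Z_{I,J}$. For a fixed unit $w\in\R^J$, Hanson--Wright gives $|PZ_{I,J}w|^2\ge dn/2$ with probability $1-2e^{-c'n}$, where $c'$ does not depend on $\alpha_0$.

The choices of $I$, $J$ and a point $w$ in a net of small constant mesh number at most $e^{C\alpha_0\log(1/\alpha_0)n}$. For small $\alpha_0$, a union bound and $\|Z\|\le C\sqrt n$ give $|PZ_{I,J}w|\ge c\sqrt n|w|$ for all $I,J,w$. Given a unit $w\in\R^p$, let $J$ index its largest coordinates. Then $|Z_Iw|\ge|PZ_{I,J}w_J|\ge c\sqrt{\alpha_0n}$.

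Finally, if $|\Theta|\le R$, all but $\alpha_0n/2$ of the vectors $\Theta^Tz_i$ lie in a fixed ball, on which $\nabla^2\rho$ is bounded below.
\end{proof}

Consequently Assumption \ref{A:bdd} is equivalent to $\P(\hat\Theta\text{ exists},\,|\hat\Theta|\le R)\to1$ for some $R$. Moreover, under the bounds of the lemma,
\begin{equation}\label{SC}
|\Theta|\le R-1,\quad|\nabla\cL(\Theta)|<c_Rn/2\quad\Longrightarrow\quad\hat\Theta\text{ exists and }|\hat\Theta-\Theta|\le|\nabla\cL(\Theta)|/(c_Rn).
\end{equation}
Since $\pi_y(u)\ge\pi_y(0)e^{-C|u|}$, each class occurs at least $\gamma n$ times outside a negligible event. Let $\mathcal E_R$ be the event that this holds, the bounds of Lemma \ref{lem:design} hold, and $\hat\Theta$ exists with $|\hat\Theta|\le R$. On $\mathcal E_R$ we have $\|M\|\le C/n$ and $\sum_l|M[z_i,z_l]|^2\le C$, and Lemma \ref{lem:low} applies.

\begin{lemma}\label{lem:deloc}
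We have $\E[1_{\mathcal E_R}|\hat\theta_k|^4]\le C\nu_k^4$. On $\mathcal E_R$, outside a negligible event, for all $k$, all $l\ne i$ and all $w\in\{v,e_1,\dots,e_p\}$,
\begin{equation}\label{deloc}
|\hat\theta_k|\lesssim\nu_k,\qquad|M[z_i,w]|\lesssim n^{-1},\qquad|M[z_i,z_l]|\lesssim n^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Theta^{(k)}$ minimize $\cL$ over $\{|\Theta|\le R,\ \theta_k=0\}$, and let $g_i^{(k)}=\nabla L_i(\Theta^{(k)T}z_i)$. These are functions of $(Y,Z_{-k})$. On $\mathcal E_R$, the matrix $\hat\Theta$ with its $k$-th row set to zero is feasible for this problem. Strong convexity and the optimality of $\Theta^{(k)}$ therefore give
\[
cn|\hat\theta_k|^2\le-\langle\nabla\cL(\Theta^{(k)}),\hat\Theta-\Theta^{(k)}\rangle\le|\hat\theta_k|\,\Bigl|\sum_iz_{ik}g_i^{(k)}\Bigr| .
\]
Given $(Y,Z_{-k})$ the $z_{ik}$ are independent. The conditional density of $z_{ik}$ with respect to its unconditional law lies between $\exp\{\pm C|\theta_k^*|(1+|z|)\}$. So these variables remain uniformly sub-Gaussian and have means $O(|\theta_k^*|)$. Both statements on $\hat\theta_k$ follow.

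Next let $\Theta^{[i]}$ minimize $\cL^{[i]}$ over $\{|\Theta|\le R+1\}$, and let $M^{[i]}$ be the pseudo-inverse of the Hessian of $\cL^{[i]}$ there. Both are independent of $z_i$. Hence, outside a negligible event,
\begin{equation}\label{loo}
|M^{[i]}[z_i,w]|\lesssim\|M^{[i]}\|\,|w|\qquad\text{for }w\in\{v,e_1,\dots,e_p\}\cup\{z_l:l\ne i\}.
\end{equation}
On $\mathcal E_R$ we have $\nabla\cL^{[i]}(\hat\Theta)=-z_i\otimes g_i$. It follows that $|\Theta^{[i]}-\hat\Theta|\le Cn^{-1/2}$, that $\Theta^{[i]}$ is stationary, and that $\|M^{[i]}\|\le C/n$.

Put $\Theta'=\Theta^{[i]}-M^{[i]}(z_i\otimes g_i)$ and $d_l=(\Theta'-\Theta^{[i]})^Tz_l$ for $l\neq i$. Then $\sum_l|d_l|^2\le C$, and $\max_l|d_l|\lesssim n^{-1/2}$ by \eqref{loo}. Taylor's formula gives
\[
|\nabla\cL^{[i]}(\Theta')+z_i\otimes g_i|\le C\|Z\|\Bigl(\sum_l|d_l|^4\Bigr)^{1/2}\lesssim1 .
\]
Thus $|\hat\Theta-\Theta'|\lesssim n^{-1}$, and so $\max_{l\ne i}|(\hat\Theta-\Theta^{[i]})^Tz_l|\lesssim n^{-1/2}$. Consequently $\tilde M=(\sum_{l\ne i}z_lz_l^T\otimes H_l)^{-1}$ satisfies $\|\tilde M-M^{[i]}\|\lesssim n^{-3/2}$. Together with \eqref{loo}, this gives $|\tilde M[z_i,w]|\lesssim|w|/n$ for the same vectors $w$. The resolvent identity $M[z_i,w]=J_i\tilde M[z_i,w]$ completes the proof.
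\end{proof}

\subsection{Derivatives with respect to the design}
Call $(Z,Y)$ \emph{regular} if it lies in $\mathcal E_R$, satisfies \eqref{deloc} with a fixed choice of constants, and has $\max_{i,k}|z_{ik}|\le\log n$. Let $\cG$ be the set of regular configurations. The event $\{|\hat\Theta|\le R\}\setminus\cG$ is negligible. Define
\[
N=nM[v,v],\qquad q_i=M[z_i,v],\qquad\sigma_w=n^{-1/2}+n|M[w,v]|,\qquad\sigma_k=\sigma_{e_k}.
\]
On $\cG$ we have $\sigma_w\le C$ for unit $w$, and $\sum_k\sigma_k^2\le C$. Hence $\sum_k|v_k|\sigma_k\le C$.

Fix a regular configuration, a row $i$, and a direction $w\in\{e_k,v\}$, and let $\nu_w$ be $\nu_k$ or $\nu_v$ accordingly. Replace $z_i$ by $z_i+tw$ and keep $Y$ fixed. Let $\varrho=\nu_w^{-1}(\log n)^{-C_0}$ for a large constant $C_0$. For a function $F$ of the configuration, write $\osc F\lesssim\sigma$ if
\[
|\partial_t^rF|\lesssim\sigma\nu_w^r\qquad\text{for }r=1,2,3\text{ and all real }|t|\le\varrho/2 .
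\]
If $\osc F\lesssim\sigma$ and $\osc F'\lesssim\sigma'$, then $\osc(FF')\lesssim|F|\sigma'+|F'|\sigma+\sigma\sigma'$, with $|F|,|F'|$ taken at $t=0$. If $\sigma\lesssim1$, composition with a function having three bounded derivatives preserves the bound $\osc F\lesssim\sigma$.

An \emph{average} is a quantity $n^{-1}\sum_l\phi_l$, where $\phi_l$ is a fixed polynomial in the entries of $g_l,H_l,\nabla^3\rho(u_l),\Gamma_l,s_l,h_l$. Examples are the entries of $\bar S,\bar V,\bar C$. Averages are bounded on $\cG$.

\begin{lemma}\label{lem:osc}
The MLE exists for all real $|t|\le\varrho$, and:
\begin{itemize}
\item[(a)] $\osc\hat\Theta\lesssim n^{-1/2}$ and $\osc U\lesssim1$;
\item[(b)] $\osc\phi_i\lesssim1$, and every average has $\osc\lesssim n^{-1/2}$;
\item[(c)] $\sqrt n\,b$, $N$ and $\sqrt n\,q_i$ have $\osc\lesssim\sigma_w$;
\item[(d)] $|\beta|\lesssim\sqrt n\,\nu$ and $\osc\beta\lesssim\nu$.
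\end{itemize}
\end{lemma}

\begin{proof}
We let $t$ be complex and use Cauchy's estimates: a holomorphic $F$ with $|F(t)-F(0)|\lesssim\sigma$ on $|t|\le\varrho$ has $\osc F\lesssim\sigma$. The function $\rho$ extends holomorphically to $\{|\operatorname{Im}u|\le1\}$, with bounded derivatives of each positive order. Quantities without the argument $t$ are taken at $t=0$.

(a) Consider the map $\Delta\mapsto\Delta-M\nabla\cL_t(\hat\Theta+\Delta)$ on the complex ball $|\Delta|\le c_0n^{-1/2}$. For $C_0$ large, $|t|\,|\hat\Theta^Tw|=o(1)$ and $|t|=o(\sqrt n)$. So the matrix of fitted values moves by at most $Cc_0+o(1)$ in Frobenius norm, and the Hessian moves by at most $(Cc_0+o(1))n$ in Frobenius norm. For small $c_0$ the map is therefore a $\frac12$-contraction. It preserves the ball, because
\[
|\nabla\cL_t(\hat\Theta)|\le C|t|\,(1+\sqrt n\,|\hat\Theta^Tw|)=o(\sqrt n).
\]
Its fixed point $\Delta(t)$ is holomorphic in $t$. For real $t$ it is real, and $\hat\Theta(t)=\hat\Theta+\Delta(t)$ is the MLE. This proves (a). It also gives $\|M(t)\|\le C/n$ and $|M(t)-M|\le C/n$.

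(b) The last bound implies $\sum_l|\Gamma_l(t)-\Gamma_l|^2\le C$. For $l\ne i$, the quantities $s_l$ and $h_l$ do not move. So $n^{-1}\sum_{l\ne i}\phi_l$ is holomorphic, and by Cauchy--Schwarz it moves by at most $Cn^{-1/2}$. For $l=i$, Assumption \ref{A:ica}(b) and $|\Theta^{*T}w|\le\nu_w$ give $\osc s_i,\osc h_i\lesssim1$. Hence $\osc\phi_i\lesssim1$, and (b) follows.

(c) Write $g_l(t)-g_l=H_l(u_l(t)-u_l)+r_l$, where $\sum_l|r_l|\le C$. Subtracting the optimality conditions at $t$ and at $0$ gives
\[
\cH\Delta=-tw\otimes g_i(t)-z_i\otimes H_i\,t\hat\Theta(t)^Tw-\sum_lz_l\otimes r_l .
\]
Multiply by $(v^T\otimes I_K)M$, and use $|t\hat\Theta(t)^Tw|\le C$ and $|q_l|\lesssim n^{-1}$. This yields $|\Delta^Tv|\lesssim\sqrt n|M[v,w]|+n^{-1}=\sigma_w/\sqrt n$. Next,
\[
(\cH(t)-\cH)M(v\otimes I_K)=\sum_lz_l\otimes(H_l(t)-H_l)q_l+tw\otimes H_i(t)q_i+t(z_i+tw)\otimes H_i(t)M[w,v],
\]
and the right side is $\tO(\sigma_w)$. Hence $|(M(t)-M)(v\otimes I_K)|\lesssim\sigma_w/n$. The bounds for $N$ and $q_i$ follow.

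(d) Each entry of $\beta$ is a sum of a bounded number of products of an average with an entry of $\sqrt n\sum_k\mu_kv_kA_k$, where $A_k$ is one of $\hat\theta_k\hat\theta_k^T$, $M[e_k,e_k]$, $\hat\theta_k\theta_k^{*T}$, $\theta_k^*\theta_k^{*T}$. These four sums are $\tO(\sqrt n\,\nu)$ by \eqref{sums} and \eqref{deloc}. By Cauchy--Schwarz they move by $\tO(\sqrt n\,(\nu|\Delta|+|\Delta|^2+|M(t)-M|))=\tO(\nu)$. Now apply (b) and the product rule.
\end{proof}

\subsection{Integration by parts and replacement}
From now on we condition each $z_{ik}$ on $|z_{ik}|\le\log n$. This changes the law of the data in total variation, and the first three moments of the entries, by $O(n^{-D})$ for every $D$. We omit such errors.

Write $\EG[F]=\E[1_\cG F]$. Let $\chi\in[0,1]$ be a smooth function of $|\hat\Theta|^2$ that equals $1$ for $|\hat\Theta|\le R-2$ and $0$ for $|\hat\Theta|\ge R-1$. Then $\osc\chi\lesssim n^{-1/2}$. With $\pi_i=\pi_{y_i}(u_i^*)$, define
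\[
\xi_i=v^Tz_i,\qquad\partial_{ik}=\partial/\partial z_{ik},\qquad D_i=\sum_kv_k\partial_{ik},\qquad\tilde\partial^2_{ik}F=\pi_i^{-1}\partial_{ik}^2(\pi_iF).
\]

\begin{lemma}\label{lem:ibp}
Let $F$ contain the factor $\chi$. Suppose that at every regular configuration $|F|\lesssim1$, and $\osc F\lesssim1$ for row $i$ and every direction $e_k$.
\begin{itemize}
\item[(a)] $\EG[\xi_iF]=\EG\bigl[D_iF+(s_i^Tb^*)F+\frac12\sum_k\mu_kv_k\tilde\partial_{ik}^2F\bigr]+\tO(\nu^2)$.
\item[(b)] Replacing the law of $z_{ik}$ by another standardized law with bounded sub-Gaussian norm changes $\EG[F]$ by $\tO(\nu_k^3)$. In both models the labels are drawn from $\pi$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\cG_{ik}\supset\cG$ be the set of configurations that become regular for some value of $z_{ik}$. This event does not involve $z_{ik}$. In direction $e_k$ we have $\varrho\ge4\log n$. So on $\cG_{ik}$ the function $f(z_{ik})=\pi_iF$ satisfies $|f^{(r)}|\lesssim\nu_k^r$ for $0\le r\le3$, on the whole interval $[-\log n,\log n]$. On $\cG_{ik}\setminus\cG$, either $F$ and its derivatives vanish or we are in the negligible event $\{|\hat\Theta|\le R\}\setminus\cG$. We may thus exchange $1_\cG$ and $1_{\cG_{ik}}$.

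Condition on the other observations and on the other entries of $z_i$. The expectation of $F$ is then the sum, over the $K+1$ values of $y_i$, of the integral of $f$ against the law of $z_{ik}$. Taylor expansion at $0$ gives
\[
\E f=f(0)+\tfrac12f''(0)+\tO(\nu_k^3),\qquad\E[z_{ik}f]=\E f'+\tfrac{\mu_k}2\E f''+\tO(\nu_k^3).
\]
The first identity proves (b). For (a), multiply the second by $v_k$, sum over $k$, and use \eqref{sums} and $D_i\pi_i=\pi_is_i^Tb^*$.
\end{proof}

\section{Proofs of Theorem \ref{thm:B} and Corollary \ref{cor}}\label{S:B}

The argument uses only that $v$ is a deterministic unit vector with $|\Theta^{*T}v|\le n^{-1/4-\eta}$. We first compute four derivatives.

\begin{lemma}\label{lem:der}
On $\cG$,
\begin{align*}
D_ig_i&=V_ib+\tO(n^{-1}),&D_ib&=-n^{-1}Ng_i+\tO(|b|/n),\\
D_i(H_iq_i)&=n^{-1}V_iN+\tO(\nu_v/n),&\tilde\partial^2_{ik}g_i&=\zeta_{ik}+\tO(n^{-1/2}\nu_k^2).
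\end{align*}
\end{lemma}

\begin{proof}
Differentiating $\sum_lz_l\otimes g_l=0$ in row $i$ and direction $w$ gives, as in \cite{TB},
\begin{equation}\label{first}
\partial\hat\Theta=-M(w\otimes g_i+z_i\otimes H_i\hat\Theta^Tw),\qquad\partial u_i=J_i\hat\Theta^Tw-M[z_i,w]g_i .
\end{equation}
With $w=v$ and \eqref{deloc}, this proves the first two formulas. Differentiating $M$ gives
\[
D_iq_i=n^{-1}J_iN-q_iH_iq_i-\sum_lM[z_i,z_l](D_iH_l)q_l .
\]
Since $|D_iU|\lesssim\nu_v$ and $|q_l|\lesssim n^{-1}$, the last two terms and $(D_iH_i)q_i$ are $\tO(\nu_v/n)$. This proves the third formula.

For the last one let $\partial=\partial_{ik}$ and $\tau_l=\nabla^3\rho(u_l)[\partial u_l,\partial u_l]$. Then
\[
\partial^2g_l=H_l\partial^2u_l+\tau_l,\qquad\partial^2u_l=(\partial^2\hat\Theta)^Tz_l+2\cdot1_{l=i}\,\partial\hat\theta_k,\qquad\sum_lz_l\otimes\partial^2g_l+2e_k\otimes\partial g_i=0 .
\]
Solving for $\partial^2\hat\Theta$ yields
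\[
\partial^2u_i=2J_i\partial\hat\theta_k-\Gamma_i\tau_i-2M[z_i,e_k]\partial g_i-\sum_{l\ne i}M[z_i,z_l]\tau_l .
\]
The last two terms are $\tO(n^{-1/2}\nu_k^2)$, by \eqref{deloc} and $|\partial U|\lesssim\nu_k$. By \eqref{first}, $\partial\hat\theta_k=-M[e_k,e_k]g_i+\tO(\nu_k/n)$ and $\partial u_i=J_i\hat\theta_k+\tO(n^{-1})$. Hence $\partial^2g_i$ equals the first two terms of \eqref{zeta} up to $\tO(n^{-1/2}\nu_k^2)$. The terms of $\tilde\partial_{ik}^2g_i$ in which $\pi_i$ is differentiated give the other two, with the same error.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We apply Lemma \ref{lem:ibp}(a) three times.

\emph{Step 1: $\EG[\nu_v^2]\lesssim\nu^2$.} Take $F_i=\chi^2g_i^Tb$. The optimality condition gives $\sum_i\xi_iF_i=0$. By Lemma \ref{lem:der} and $|D_i\chi|\lesssim n^{-1/2}$,
\[
n^{-1}\sum_iD_iF_i=\chi^2b^T\bar Vb+\tO(\nu\chi|b|+\nu^2).
\]
Since $\osc(\chi^2b)\lesssim n^{-1/2}$, we have $|\tilde\partial_{ik}^2F_i|\lesssim\nu_k^2(\chi|b|+n^{-1/2})$. Also $|(s_i^Tb^*)F_i|\lesssim\nu\chi|b|$. As $\bar V\succeq cI_K$, Lemma \ref{lem:ibp}(a) and \eqref{sums} give
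\[
\EG[\chi^2|b|^2]\lesssim\nu\,\EG[\chi|b|]+\nu^2 .
\]
Thus $\EG[\chi^2|b|^2]\lesssim\nu^2$. This holds for every $R$, and using it with $R+2$ removes the factor $\chi^2$.

\emph{Step 2: $\Xi=\bar VN-I_K$ is small.} The identity $\cH M=I$ gives $\sum_i\xi_iH_iq_i=I_K$. Take $F_i=\sqrt n\,\chi\tr(\Xi^TH_iq_i)$, so that $n^{-1/2}\sum_i\xi_iF_i=\chi\tr\Xi$. By Lemma \ref{lem:osc}, $|F_i|\lesssim n^{-1/2}$ and $\osc F_i\lesssim\sigma_k$ in direction $e_k$. Therefore
\[
n^{-1/2}\sum_{i,k}|v_k|\,|\tilde\partial_{ik}^2F_i|\lesssim\sqrt n\sum_k|v_k|\sigma_k\nu_k^2\lesssim\sqrt n\,\nu^2 .
\]
By Lemma \ref{lem:der} and $|D_i(\chi\Xi)|\lesssim\nu_v$,
\[
n^{-1/2}\sum_i\{D_iF_i+(s_i^Tb^*)F_i\}=\chi\tr(\Xi^T\bar VN)+\tO(\nu_v).
\]
Lemma \ref{lem:ibp}(a) and Step 1 now give $\EG[\chi|\Xi|^2]\lesssim\sqrt n\,\nu^2$.

\emph{Step 3: Stein's identity.} Let $f:\R^K\to\mathbb C^K$ be bounded with three bounded derivatives. Take $F_i=g_i^T\Phi$ with $\Phi=\chi\bar S^{-1/2}f(\tilde T)$. Again $\sum_i\xi_iF_i=0$. Recall that $\tilde T=\bar S^{-1/2}(\sqrt n\,\bar Vb+\sqrt n\,\bar Cb^*+\beta)$.

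In direction $e_k$, Lemma \ref{lem:osc} gives $\osc\tilde T\lesssim\sigma_k+\nu_v\lesssim1$, and the same bound holds for $\Phi$. With Lemma \ref{lem:der} we get $\tilde\partial^2_{ik}F_i=\zeta_{ik}^T\Phi+\tO((\sigma_k+\nu_v)\nu_k^2)$. Summing,
\[
\frac1{2\sqrt n}\sum_{i,k}\mu_kv_k\tilde\partial_{ik}^2F_i=\beta^T\Phi+\tO(\sqrt n\,\nu_v^2).
\]
In direction $v$, the derivatives of $\chi$ and of the averages are $\tO(n^{-1/2}\nu_v)$, and $D_i\beta=\tO(\nu\nu_v)$. Lemma \ref{lem:der} then gives
\[
D_i\Phi=-n^{-1/2}\chi\,\bar S^{-1/2}\nabla f(\tilde T)\,\bar S^{-1/2}\bar VNg_i+\tO(\nu_v^2),
\]
where $\nabla f$ is the Jacobian. Consequently
\[
\frac1{\sqrt n}\sum_i\{D_iF_i+(s_i^Tb^*)F_i\}=\sqrt n(\bar Vb+\bar Cb^*)^T\Phi-\chi\tr\bigl(\nabla f(\tilde T)\bar S^{-1/2}\bar VN\bar S^{1/2}\bigr)+\tO(\sqrt n\,\nu_v^2).
\]
By Step 2 we may replace $\bar VN$ by $I_K$ in expectation. Lemma \ref{lem:ibp}(a), Step 1 and \eqref{sums} now show that
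\[
\EG\bigl[\chi\{\tilde T^Tf(\tilde T)-\tr\nabla f(\tilde T)\}\bigr]\to0,
\]
uniformly over $f$ with common bounds.

Let $\varphi_n(t)=\EG[\chi\exp(\mathrm i\,t^T\tilde T)]$. Taking $f(x)=\exp(\mathrm i\,t^Tx)e_a$ for $a\in[K]$ gives $\nabla\varphi_n(t)+t\varphi_n(t)\to0$ uniformly on compact sets. Hence $\varphi_n(t)=\varphi_n(0)e^{-|t|^2/2}+o(1)$. For $R$ large, Assumption \ref{A:bdd} gives $1_\cG\chi=1$ with probability tending to one. The theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
It suffices to show $\beta=o_P(1)$. In case (a), Lemma \ref{lem:deloc} gives $\EG|\zeta_{ik}|\le C\nu_k^2$. So $\EG|\beta|\le C\sqrt n\sum_k|\mu_kv_k|\nu_k^2\to0$.

In case (b), the four averages $\bar\phi=n^{-1}\sum_i\phi_i$ in $\beta$ have $\phi_i$ equal to $J_i^3\rho'''(u_i)$, $V_ig_i$, $s_iV_i$ and $h_ig_i$. Replace $z_i$ by $-z_i$ and $y_i$ by the other label. Since $\rho$ is even, this leaves $\cL$, $\hat\Theta$ and $M$ unchanged. It changes the sign of $\phi_i$ and fixes every other $\phi_l$. The event $\cG$ is preserved up to a negligible set. By the symmetry of $\pi$, the new data follow the same model with the law of row $i$ reflected.

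Let $\psi(x)=x/\sqrt{1+x^2}$ and $F_i=\chi\phi_i\psi(\bar\phi/\nu)$. This satisfies the hypotheses of Lemma \ref{lem:ibp}, because $\osc(\bar\phi/\nu)\lesssim1$. The reflection turns $F_i$ into $-F_i+O(1/(n\nu))$. On the other hand, reflecting the $p$ entries one at a time changes $\EG[F_i]$ by $\tO(\sum_k\nu_k^3)=\tO(\nu)$. Hence $\EG[F_i]=\tO(\nu)$. Averaging over $i$ and using $x\psi(x)\ge|x|-1$ gives $\EG[\chi|\bar\phi|]\lesssim\nu$. By the proof of Lemma \ref{lem:osc}(d), $\EG[\chi|\beta|]\lesssim\sqrt n\,\nu^2\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm:C}}\label{S:C}

\emph{Construction.} Let $\theta\in\R^p$ be the unit vector with equal positive entries on the first $\lfloor p/2\rfloor$ coordinates and zeros elsewhere. Let $S=\{\lfloor p/2\rfloor+1,\dots,p-1\}$ and $a=|S|^{-1/2}\sum_{k\in S}e_k$. For a constant $\omega>0$ chosen below, set
\[
\Sigma^{-1/2}=I_p+\tfrac12(e_pa^T+ae_p^T),\qquad B^*=\Theta^*=\omega\,\theta e_1^TQ .
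\]
The logits are $(\omega\theta^Tz_i,0,\dots,0)$ up to a common shift. For $j=p$ we have $v=(2e_p+a)/\sqrt5$ and $b^*=0$. Let each $z_{ik}$ be $2^{-1/2}$ times the sum of a standard normal variable and an independent standardized Bernoulli variable. Its third moment $\mu$ can be made arbitrarily large.

In this section the constants $c,C$ and those in $O(\cdot)$ depend only on $K$ and $\omega$, and not on $\kappa$ or the Bernoulli law. All bounds hold with probability tending to one.

\emph{Step 1: the MLE for small $\kappa$.} We have $\|Z\|\le3\sqrt n$ and $\max_i|z_i|^2\le2p$. For a fixed unit $w$, the density of $w^Tz_i$ is at most $1$. So with probability $1-e^{-cn}$, at least $7n/8$ indices satisfy $|w^Tz_i|>1/20$. For small $\kappa$ this holds on a whole net of mesh $1/400$. Moving $w$ by $1/400$ changes at most $n/8$ entries of $Zw$ by more than $1/40$. Hence every unit $w$ has $|w^Tz_i|\ge1/40$ for at least $3n/4$ indices. It follows that $\sum_{i\in I}z_iz_i^T\succeq cnI_p$ for all $|I|\ge n/2$. As in Lemma \ref{lem:design}, the Hessian of $\cL$ is at least $cn$ on $\{|\Theta|\le|\Theta^*|+2\}$.

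Given $Z$, the vectors $\nabla L_i(u_i^*)$ are independent, centered and bounded. So $|\nabla\cL(\Theta^*)|^2$ has conditional mean at most $Cnp$ and conditional variance at most $Cn^2p$. By \eqref{SC}, for small $\kappa$ the MLE exists and
\begin{equation}\label{small}
|\hat\Theta-\Theta^*|\le C\sqrt\kappa,\qquad\|M\|\le C/n,\qquad\max_i|\Gamma_i|\le C\kappa .
\end{equation}
In particular Assumption \ref{A:bdd} holds.

\emph{Step 2: the shift.} Let $u^*=\omega\mathsf gQ^Te_1$ with $\mathsf g\sim N(0,1)$; this is the limit in law of $u_i^*$. Put $\bar H=\E\nabla^2\rho(u^*)$. By \eqref{small} and the law of large numbers, up to errors $O(\sqrt\kappa)$:
\begin{itemize}
\item $\bar V$ and $\bar S$ equal $\bar H$;
\item $n^{-1}\sum_iV_i\otimes g_i$ equals $0$;
\item $n^{-1}\sum_iJ_i^T\nabla^3\rho(u_i)[J_i\,\cdot,J_i\,\cdot]$ equals $\E\nabla^3\rho(u^*)$.
\end{itemize}
For $k\in S$ let $T^{(k)}=\sqrt n\,\bar S^{-1/2}\bar V\hat\theta_k$. Apply Corollary \ref{cor}(a) with $v$ a unit combination of $e_k$ and $e_l$, for distinct $k,l\in S$. By the Cram\'er--Wold device, for each unit $x\in\R^K$ the pair $(x^TT^{(k)},x^TT^{(l)})$ converges to $N(0,I_2)$. The $T^{(k)}$ are exchangeable, and their fourth moments on $\mathcal E_R$ are bounded by Lemma \ref{lem:deloc}. Hence $|S|^{-1}\sum_{k\in S}T^{(k)}T^{(k)T}\to I_K$ in probability, and
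\[
\frac n{|S|}\sum_{k\in S}\hat\theta_k\hat\theta_k^T=\bar V^{-1}\bar S\bar V^{-1}+o_P(1)=\bar H^{-1}+O(\sqrt\kappa).
\]
In \eqref{beta}, the term $k=p$ is $\tO(n^{-1/2})$, and $\theta_k^*=0$ for $k\in S$. Since $|S|/n\to\kappa/2$,
\begin{equation}\label{betalim}
\beta=\frac\mu2\sqrt{\frac\kappa{10}}\,\bigl(\tau^*+O(\sqrt\kappa)\bigr)+o_P(1),\qquad\tau^*=\sum_{r,r'=1}^K(\bar H^{-1})_{rr'}\,\E\nabla^3\rho(u^*)[e_r,e_{r'}] .
\end{equation}

\emph{Step 3: $\tau^*\ne0$.} The vector $\tau^*$ is the gradient at $x=0$ of $\log\det\E\nabla^2\rho(u^*+x)$. Take $x=tQ^Te_1$. The probability of class $1$ is then $\varsigma=\varsigma(\omega\mathsf g+t-\log K)$, where $\varsigma(\cdot)$ is the logistic function. The matrix $\nabla^2\rho(u^*+x)$ has eigenvectors that do not depend on $\mathsf g$ or $t$. Its eigenvalues are $(1-\varsigma)/K$, with multiplicity $K-1$, and $(K+1)\varsigma'/K$. Therefore, at $t=0$,
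\[
e_1^TQ\tau^*=-(K-1)\frac{\E\varsigma'}{\E(1-\varsigma)}+\frac{\E\varsigma''}{\E\varsigma'} .
\]
As $\omega\to\infty$, we have $\E(1-\varsigma)\to\frac12$ and $\E\varsigma'\sim(\omega\sqrt{2\pi})^{-1}$. Moreover $\E\varsigma''=O(\omega^{-3})$, because $\int\varsigma''=0$ and the normal density has zero derivative at the origin. For $K\ge2$ the first term dominates, so $\tau^*\ne0$ for large $\omega$.

Fix such an $\omega$. Then fix $\kappa$ so small that the $O(\sqrt\kappa)$ term in \eqref{betalim} is at most $|\tau^*|/2$. Since $\bar S\preceq2I_K$, we obtain $|T_p|\ge c\mu\sqrt\kappa-|\tilde T|$ with probability tending to one. By Theorem \ref{thm:B}, $|\tilde T|^2\limd\chi_K^2$ for each value of $\mu$. Taking $\mu$ large completes the proof. \qed

\section{Proof of Theorem \ref{thm:D}}\label{S:D}

\subsection{Universality of boundedness}
For $\lambda>0$ let $\Psi_\lambda=\min_\Theta\{\cL(\Theta)+\lambda n|\Theta|^2/2\}$, with minimizer $\Theta_\lambda$. Define $\Psi^{[i]}_\lambda$ and $\Theta_\lambda^{[i]}$ in the same way from $\cL^{[i]}$. Both minimizers have squared norm at most $2\log(K+1)/\lambda$, and
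\[
0\le\Psi_\lambda-\Psi_\lambda^{[i]}\le L_i(\Theta_\lambda^{[i]T}z_i)\le\log(K+1)+2|\Theta_\lambda^{[i]T}z_i| .
\]
The Efron--Stein inequality gives $\operatorname{Var}\Psi_\lambda=O(n)$ for fixed $\lambda$, whatever the conditional law of the labels.

\begin{lemma}\label{lem:01}
Consider two models with i.i.d.\ observations satisfying Assumption \ref{A:ica}(a). Suppose that their values of $\E\Psi_\lambda$ differ by $o(n)$ for each $\lambda>0$. If $\liminf\P(\hat\Theta\text{ exists},\,|\hat\Theta|\le R)>0$ in the first model, then Assumption \ref{A:bdd} holds in the second.
\end{lemma}

\begin{proof}
On the stated event, $\Psi_\lambda-\Psi_{\lambda/2}\le\Psi_\lambda-\min\cL\le\lambda nR^2/2$. By concentration, $\Psi_\lambda-\Psi_{\lambda/2}\le\lambda nR^2/2+o_P(n)$ in both models. We always have $\Psi_\lambda-\Psi_{\lambda/2}\ge\lambda n|\Theta_\lambda|^2/4$. So in the second model $|\Theta_\lambda|\le2R$ with probability tending to one. Then $|\nabla\cL(\Theta_\lambda)|\le2\lambda nR$, and \eqref{SC} applies for a small fixed $\lambda$.
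\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}(b)]
The bound $|\hat\theta_k|\lesssim\nu_k$, Lemma \ref{lem:osc}(a) and Lemma \ref{lem:ibp}(b) hold for $\Theta_\lambda$ with the same proofs. Those proofs use only $\|Z\|\le C\sqrt n$, boundedness of the minimizer and a Hessian lower bound of order $n$. The last two now hold everywhere, so no cutoff $\chi$ is needed. We call a configuration regular if $\|Z\|\le C\sqrt n$, $|\theta_{\lambda,k}|\lesssim\nu_k$, and all $|z_{ik}|$ and $|\Theta_\lambda^{[i]T}z_i|$ are at most $\log n$. The complement of this event is negligible.

Let $F=\Psi_\lambda-\Psi_\lambda^{[i]}$. Then $|F|\le n\log(K+1)$ always, and $|F|\lesssim1$ on regular configurations. The derivative $\partial_{ik}F=\nabla L_i(\Theta_\lambda^Tz_i)^T\theta_{\lambda,k}$ is $\tO(\nu_k)$ and has $\osc\lesssim\nu_k$. Hence $\osc F\lesssim1$. Since $\Psi_\lambda^{[i]}$ does not involve observation $i$, making $z_{ik}$ Gaussian changes $\E\Psi_\lambda$ by $\tO(\nu_k^3)$. The total change over all entries is $\tO(n\max_k\nu_k)=o(n)$. Apply Lemma \ref{lem:01} in both directions.
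\end{proof}

\subsection{From existence to boundedness}
Now let $Z=X\Sigma^{-1/2}$ be standard Gaussian. Let $\bar Z=(Z,Z')$, where $Z'$ consists of the $m=\lceil\varepsilon n\rceil$ appended columns. Deleting columns preserves existence of the MLE, so we may assume $p+m\le n/\delta'$ for some $\delta'>1$. Put $L=(K+1)2^{2^K}$.

\begin{lemma}\label{lem:count}
There is $t>0$ such that, with probability tending to one, $\|\bar Z\|\le3\sqrt n$ and the following hold for all $1\le r\le K$ and all subspaces $S_1,\dots,S_n\subset\R^r$ taking at most $L$ distinct values.
\begin{itemize}
\item[(a)] If $\sum_i\codim S_i\ge(p+m/2)r$, then $\sum_i\dist^2(A^Tz_i,S_i)\ge t^2n$ for all $A\in\R^{p\times r}$ with $A^TA=I_r$.
\item[(b)] If $\sum_i\dim S_i\le(p+m/2)r$, then $\sum_i\dist^2(g_i,S_i)\ge t^2n$ for all $G\in\R^{n\times r}$, with rows $g_i$, such that $G^TG=nI_r$ and $\bar Z^TG=0$.
\end{itemize}
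\end{lemma}

\begin{proof}
Work on the event $\|\bar Z\|\le3\sqrt n$. Approximate the $L$ subspaces within $t$ by elements of fixed nets of the Grassmannians. This leaves $O_t(1)L^n$ choices for $(S_i)$. We use $\P(\chi_d^2\le Ct^2n)\le C'^nt^d$ for $d\le Kn$.

A violation of (a) produces a point $A$ in a $t$-net of size $(C/t)^{pr}$ with $\sum_i\dist^2(A^Tz_i,S_i)\le Ct^2n$. For fixed $A$ and $(S_i)$, this sum is chi-square with at least $(p+m/2)r$ degrees of freedom.

A violation of (b) produces a point $G_0$ in a $t\sqrt n$-net of the ball of radius $\sqrt{rn}$ in $\prod_iS_i$, with $G_0^TG_0\succeq nI_r/4$ and $|\bar Z^TG_0|\le Ctn$. The net has at most $(C/t)^{(p+m/2)r}$ points. For each of them the last event has probability at most $C^nt^{(p+m)r}$.

In both cases the union bound is $O_t(1)C^nt^{mr/2}$, which tends to zero for small $t$.
\end{proof}

Let $C_y=\{u\in\R^K:(Qu)_y\ge(Qu)_{y'}\text{ for all }y'\}$. This polyhedral cone contains no line.

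\begin{lemma}\label{lem:sep}
There is $t'>0$ with the following property. If the conclusions of Lemma \ref{lem:count} hold and the MLE exists for $(\bar Z,Y)$, then $\sum_i\dist^2(A^Tz_i,C_{y_i})\ge t'n$ for all $A\in\R^{p\times K}$ with $|A|=1$.
\end{lemma}

\begin{proof}
Suppose not. Then there is a sequence of such data sets and of matrices $A$ for which the sum is $o(n)$. Pass to a subsequence along which $A^TA$ converges, and let $W\ne\{0\}$ be the range of the limit. Replace $A$ by $AP_W$, where $P_W$ is the projection onto $W$; this changes $ZA$ by $o(\sqrt n)$. Let $c_i$ be the projection of $A^Tz_i$ onto $C_{y_i}\cap W$. By Hoffman's bound, $\sum_i|A^Tz_i-c_i|^2=o(n)$.

\emph{A dual certificate.} Let $\cU_W=\{\bar Z\Theta:\text{the rows of }\Theta\text{ lie in }W\}$ and $\mathcal C=\prod_i(C_{y_i}\cap W)$. The loss is non-increasing along any direction in $\cU_W\cap\mathcal C$, so existence of the MLE forces $\cU_W\cap\mathcal C=\{0\}$.

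The convex cone $\cU_W-\mathcal C$ is not all of $W^n$. Indeed, it contains no nonzero point of $\mathcal C$, because $\mathcal C$ contains no line. If $\mathcal C=\{0\}$, it is a proper subspace because $p+m<n$. A supporting functional of this cone gives $G\in W^n$ with $|G|^2=n$, $\bar Z^TG=0$, and $g_i^Tc\le0$ for all $c\in C_{y_i}\cap W$. Hence
\[
\sum_i|g_i^Tc_i|=\sum_ig_i^T(A^Tz_i-c_i)=o(n).
\]

\emph{Complementary subspaces.} The cone $C_{y_i}\cap W$ has at most $2^K$ extreme rays, with unit generators $w_a$. Write $c_i=\sum_at_{ia}w_a$ with $t_{ia}\ge0$, so that $|g_i^Tc_i|=\sum_at_{ia}|g_i^Tw_a|$. Let $S_i$ be the span of those $w_a$ for which $t_{ia}\ge|g_i^Tw_a|$. These subspaces belong to a fixed family of size at most $L$, and
\[
\dist^2(c_i,S_i)+\dist^2(g_i,S_i^\perp)\le C\sum_a\min(t_{ia},|g_i^Tw_a|)^2\le C|g_i^Tc_i| .
\]

\emph{Counting dimensions.} Pass to a further subsequence along which $G^TG/n$ converges. Let $W'\subset W$ be the range of the limit, and let $r=\dim W'\ge1$. Then $|G-GP_{W'}|=o(\sqrt n)$. Put $S_i'=P_{W'}S_i$ and $S_i''=S_i^\perp\cap W'$. These are orthogonal complements of each other in $W'$. The previous bounds, and Hoffman's bound for the intersection defining $S_i''$, give
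\[
\sum_i\dist^2(P_{W'}A^Tz_i,S_i')=o(n),\qquad\sum_i\dist^2(P_{W'}g_i,S_i'')=o(n).
\]
On $W'$, the Gram matrices of $AP_{W'}$ and $GP_{W'}/\sqrt n$ have positive definite limits. We may therefore normalize these two matrices by linear maps with bounded condition number, applying the same maps to $S_i'$ and $S_i''$ respectively. Since $\codim S_i'=\dim S_i''$, the dimension condition of Lemma \ref{lem:count}(a) holds for $(S_i')$, or that of Lemma \ref{lem:count}(b) holds for $(S_i'')$. Either case contradicts the last display.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}(a)]
Suppose the MLE for $(\bar Z,Y)$ exists with probability at least $p_0>0$. For $R\ge1$, let $\Theta_R$ and $\Theta_R^{[i]}$ minimize $\cL$ and $\cL^{[i]}$ over $\{|\Theta|\le R\}$. Put $d_i=\dist(\Theta_R^Tz_i/R,C_{y_i})$. Hoffman's bound gives $d_i\le CL_i(\Theta_R^Tz_i)/R$. Hence $\sum_id_i\le C\cL(0)/R\le Cn/R$.

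Comparing the two minimizers gives $L_i(\Theta_R^Tz_i)\le L_i(\Theta_R^{[i]T}z_i)$. As $\Theta_R^{[i]}$ is independent of $z_i$, this implies $\E d_i^3\le C$. By Cauchy--Schwarz, $\E\sum_id_i^2\le Cn/\sqrt R$.

Choose $R$ so large that $\P(\sum_id_i^2\ge t'n)\le p_0/4$. By Lemma \ref{lem:sep}, for large $n$, with probability at least $p_0/2$ the MLE exists and $|\Theta_R|<R$. On this event $\hat\Theta=\Theta_R$. Lemma \ref{lem:01}, applied to two copies of the same model, gives Assumption \ref{A:bdd}.

Conversely, suppose $|\hat\Theta|\le R$ with probability tending to one. The columns $Z'$ are independent of $G$. So the gradient of the enlarged loss at $(\hat\Theta,0)$ has norm $|Z'^TG|\le C\sqrt\varepsilon\,n$ with probability tending to one. The constant $c_{R+1}$ of Lemma \ref{lem:design} for $\bar Z$ can be chosen uniformly over small $\varepsilon$. By \eqref{SC}, the enlarged MLE exists with probability tending to one when $\varepsilon$ is small.
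\end{proof}

\end{document}
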